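# Asymmetric Fluid Criticality: A Yang–Yang Anomaly from a Nearest-Neighbor Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete scaling allows the curvature of the chemical potential along the phase boundary to diverge like the heat capacity, by postulating that the pressure mixes into the scaling fields. The soluble models known to show this Yang–Yang anomaly have either interactions of unbounded range or cells of fluctuating volume. Here the anomaly is derived, with no scaling hypothesis, for a two-dimensional fluid on a rigid lattice with nearest-neighbor interactions. The condensation line is proved to end at a critical point with $\beta=1/8$. Along it the chemical potential varies as $t^2\ln|t|$, with an exactly determined amplitude and a remainder $O(t^2)$. The Yang–Yang ratio, defined through second differences, is obtained in closed form and can be any real number. A second model has a $|t|^{2\beta}$ term in its coexistence diameter but no anomaly, so the link between these effects predicted by complete scaling does not hold for all short-range fluids.

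## I. Introduction and Overview

Yang and Yang [1] observed in 1964 that the two-phase heat capacity of a fluid is shared between the vapor pressure $p_\sigma(T)$ and the saturation chemical potential $\mu_\sigma(T)$. Per particle, on the critical isochore,

$$C_V=\tilde C_p+\tilde C_\mu,\qquad \tilde C_p=Tp_\sigma''/\rho_c,\qquad \tilde C_\mu=-T\mu_\sigma''. \tag{1.1}$$

They suggested that both parts diverge at $T_c$. Fisher and Orkoulas [2] called a divergence of $\tilde C_\mu$ a Yang–Yang anomaly and measured it by the limit $\mathcal R_\mu$ of $\tilde C_\mu/C_V$.

Kim, Fisher and Orkoulas [3] developed the corresponding "complete" scaling theory. Its ordering field is

$$\tilde h=\check\mu-k_1t-j_2\check p+\cdots, \tag{1.2}$$

where $t=(T-T_c)/T_c$, and $\check\mu$, $\check p$ are reduced deviations from criticality. Writing the coexisting densities as $\rho_c(1\pm B|t|^\beta+A_{2\beta}|t|^{2\beta}+\cdots)$, they found

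$$\mathcal R_\mu=-j_2/(1-j_2),\qquad A_{2\beta}=\mathcal R_\mu B^2. \tag{1.3}$$

These are consequences of a hypothesis, and its microscopic support is limited. Simulations and experiments have been interpreted in its favor [4]. However, $\mu_\sigma$ is analytic in the penetrable-sphere and decorated-lattice models [5], and the standard field theory leaves $\mu_\sigma''$ finite [6].

Two soluble families do display pressure mixing. The Fisher–Felderhof fluids [7] are one-dimensional and have many-body forces of unbounded range. The compressible cell gases of Cerdeiriña, Orkoulas and Fisher [8] have Ising exponents and an adjustable $\mathcal R_\mu$. In them, cell volumes fluctuate while neighbor relations stay fixed, and they are solved in an ensemble in which $p$ enters the Boltzmann factors from the start. To our knowledge, the anomaly has not been established for any finite-range Hamiltonian in a fixed volume.

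We construct such a Hamiltonian. An Ising lattice gas is coupled to a dimer system that has an isolated critical point at the same $T$ and $\mu$, and the effective coupling changes sign at $T_c$. The singular free energy of the dimers then enters the field acting on the spins. Heuristically, a coupling between order parameter and energy has crossover exponent $1-\beta$. A coefficient proportional to $t$ therefore gives corrections of relative size $|t|^\beta$, just as $j_2$ does. The proofs do not use this argument.

That a first-order boundary can inherit a critical singularity is known from the theory of critical end points [9]. There the density jump stays finite. Here it vanishes at the singular point, and the main task is to prove that it survives all the way to $T_c$. We do this by applying the reflection-positivity method of Kotecký and Shlosman [10] to blocks slightly larger than the correlation length.

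Section II defines the model and states the result. Section III reduces it to a perturbed Ising model, using estimates derived in the Appendix. Section IV establishes the phase boundary. Section V treats two related models, and Sec. VI summarizes the results and their limits.

## II. Model and Main Result

### A. The lattice fluid

Cells of unit area are centered on the sites $x$ of a $\Lambda\times\Lambda$ square-lattice torus, so $V=\Lambda^2$. Each cell has a spin $S_x=\pm1$ and four bonding sites at $x+(\pm\frac14,\pm\frac14)$. The bonding sites form a finer square lattice. This is covered by dimers, with each site in exactly one dimer.

An edge $e$ of the finer lattice is *inner* ($\eta_e=1$) if it lies within a cell, and *outer* ($\eta_e=-1$) otherwise. Let $d_e=0,1$ be its occupation, and let $D_x$ count the inner horizontal dimers in cell $x$. Define

$$\mathcal M=\sum_xS_x,\qquad Y=\sum_{e\ \rm vert}\eta_ed_e,\qquad W=\sum_{e\ \rm hor}\eta_ed_e+\lambda\sum_xS_x(D_x-\tfrac12). \tag{2.1}$$

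A cell holds $n_0+1+S_x$ particles, where $n_0\ge0$ is an integer. In addition, each horizontal dimer carries one particle and each inner vertical dimer carries two. There are $2V$ dimers, so

$$N=\rho_cV+\mathcal M+Y,\qquad \rho_c=n_0+3. \tag{2.2}$$

With $K_c=\frac12\ln(1+\sqrt2)$, the energy is

$$E=-k_BT_c\Big[K_c\sum_{\langle xy\rangle}S_xS_y+W\Big]. \tag{2.3}$$

Each configuration also has the a priori weight $e^{-W}$. If an outer dimer is shared equally between its two cells, $W$ is a sum of one-cell terms. Thus $e^{-W}$ simply assigns an internal phase-space volume to each state of a cell. Neither these volumes nor $E$ depend on $T$, $\mu$ or $p$. Different cells interact only as nearest neighbors, through the spin coupling and the matching of their dimers.

Put $s=T_c/T-1=-t+O(t^2)$, $u=\mu/k_BT$ and $K=K_c(1+s)$. The grand canonical weight is then

$$\exp\Big[K\sum_{\langle xy\rangle}S_xS_y+sW+uN\Big]. \tag{2.4}$$

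We write $\psi=p/k_BT$ for the limiting reduced pressure, so that $\rho=\partial\psi/\partial u$.

### B. Critical behavior

**Theorem.** There is a $\lambda_0>0$ such that, for $|\lambda|\le\lambda_0$ and every $n_0$, the following hold near $T=T_c$, $\mu=0$.

(i) For $T\ge T_c$ the density is continuous in $\mu$. At $T=T_c$ it is analytic for $\mu\ne0$, and $|\rho-\rho_c|\asymp|\mu|^{1/15}$.

(ii) For $T<T_c$ the density jumps at a chemical potential $\mu_\sigma(T)$ between the values

$$\rho^\pm=\rho_c\pm(8\sqrt2K_c|t|)^{1/8}\big[1+O\big(|t|^{1/8}\ln^5(1/|t|)\big)\big]. \tag{2.5}$$

(iii) Along this line, with constants $p_c$ and $p_1$,

$$\frac{\mu_\sigma}{k_BT_c}=-\frac{2\lambda}{\pi}\,t^2\ln\frac1{|t|}+O(t^2), \tag{2.6}$$

$$\frac{p_\sigma-p_c-p_1t}{k_BT_c}=\frac{2+4K_c^2-2\lambda\rho_c}{\pi}\,t^2\ln\frac1{|t|}+O(t^2). \tag{2.7}$$

### C. Yang–Yang ratio

In (1.1) we interpret $f''(T)$ as $[f(T+\epsilon)-2f(T)+f(T-\epsilon)]/\epsilon^2$, with $\epsilon=\theta|T-T_c|$ and $0<\theta\le\frac12$. This is a weighted average of the second derivative over a window of relative width $\theta$. Equations (2.6) and (2.7) give

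$$\frac{\tilde C_\mu}{k_B}=\frac{4\lambda}{\pi}\ln\frac1{|t|}+O(\theta^{-2}),\qquad \frac{\rho_cC_V}{k_B}=\frac{4+8K_c^2}{\pi}\ln\frac1{|t|}+O(\theta^{-2}). \tag{2.8}$$

Hence

$$\boxed{\ \mathcal R_\mu=\frac{\lambda\rho_c}{1+2K_c^2}\ } \tag{2.9}$$

This holds for fixed $\theta$, and also for $\theta\to0$ provided $\theta^2\ln(1/|t|)\to\infty$. For $\lambda\ne0$, therefore, $\mu_\sigma$ cannot have bounded curvature. If the pointwise ratio has a limit, that limit is (2.9). Every real value of $\mathcal R_\mu$ is reached by a suitable choice of $n_0$ and $\lambda$.

## III. Reduction to a Perturbed Ising Model

Below, $C$ and $c$ are positive constants independent of $s$, $u$ and $\Lambda$. The limit $\Lambda\to\infty$ is always taken first.

### A. Ising properties

Let $f(K,h)$ and $M(K,h)$ be the reduced pressure and magnetization of the square-lattice Ising model. Let $M_0$ be its spontaneous magnetization and $\chi$ its zero-field susceptibility in a pure phase. We use the known results [11]

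$$f(K,0)=f_c+f_1s+\frac{4K_c^2}{\pi}s^2\ln\frac1{|s|}+O(s^2), \tag{3.1}$$

$$M_0=(8\sqrt2K_cs)^{1/8}[1+O(s)]\quad(s>0),\qquad \chi\le C|s|^{-7/4}, \tag{3.2}$$

$$\langle S_0S_x\rangle\le e^{-c|s||x|}\quad(s<0). \tag{3.3}$$

We also use the standard correlation inequalities and the random-cluster representation [12]. The GHS inequality gives

$$M(K,h)\le M_0+\chi h\qquad(h>0). \tag{3.4}$$

Correlations increase with $K$. Applying (3.2) with $|s|+1/r$ in place of $s$ therefore gives

$$\sum_{|x|\le r}\langle S_0S_x\rangle\le Cr^2(|s|+1/r)^{1/4}. \tag{3.5}$$

Finally, Ding, Song and Sun [13] proved that, in arbitrary fields and with arbitrary boundary spins, the covariance of two spins is at most their correlation in zero field with free boundaries. In particular,

$$\operatorname{cov}(S_x,S_y)\le\langle S_xS_y\rangle, \tag{3.6}$$

where the right side refers to the infinite lattice in zero field.

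### B. A comparison inequality

Call a function of the spins *$b$-Lipschitz* if reversing one spin changes it by at most $2b$. Let $\langle\cdot\rangle_h$ be an Ising average in field $h$, on the torus or in a finite region with any boundary spins. Let $\langle\cdot\rangle_{h,U}$ include an extra weight $e^U$.

If $U$ is $H'$-Lipschitz, Holley's theorem [12] places the perturbed measure stochastically between the Ising measures in fields $h\pm H'$. If $\Phi$ is $b$-Lipschitz, both $b\mathcal M\pm\Phi$ are increasing functions. So, in two stochastically ordered measures, the means of $\Phi$ differ by at most $b$ times the difference in the means of $\mathcal M$. Comparing each of our two measures with the one in field $h+H'$ gives

$$|\langle\Phi\rangle_{h,U}-\langle\Phi\rangle_h|\le2b\,\big(\langle\mathcal M\rangle_{h+H'}-\langle\mathcal M\rangle_{h-H'}\big). \tag{3.7}$$

On the torus at $h=0$ the right side is $4bV[M(K,H')+o(1)]$. Taking $\Phi=U$ and integrating over the strength of the perturbation, we obtain

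$$\ln\langle e^{aU}\rangle_0=a\langle U\rangle_0+O\big(VH'M(K,2H')\big),\qquad0\le a\le2. \tag{3.8}$$

### C. Summation over the dimers

Define $\kappa^2=4\sinh^2s+4\sinh^2u$ and $\ell=\ln(1/\kappa)$, and let

$$\varphi=\int_{[-\pi,\pi]^2}\frac{d^2q}{(2\pi)^2}\ln(\kappa^2+4-2\cos q_1-2\cos q_2)=\varphi_c+\frac{\kappa^2\ell}{2\pi}+O(\kappa^2), \tag{3.9}$$

$$g=\frac{d\varphi}{d(\kappa^2)}=\frac{\ell}{2\pi}+O(1),\qquad P=\tfrac14+\big(e^{2s}-1-\tfrac14\kappa^2\big)g. \tag{3.10}$$

For the uncoupled dimers, $\varphi$ is the reduced pressure and $P$ is the occupation probability of an inner horizontal edge.

Let $Z(S)$ be the sum over dimer coverings of all factors in (2.4) that involve the $d_e$. The Appendix shows that, for $s\ne0$ and large $\Lambda$,

$$e^{F(S)}\le Z(S)\le3e^{F(S)},\qquad F(S)=F(0)+2\lambda sP\mathcal M+R(S), \tag{3.11}$$

where $F(0)/V\to\varphi$. It also establishes the following properties, with a constant $C_1$:

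(a) $R$ is $H$-Lipschitz, where $H=C_1s^2\ell$.

(b) $R(S)-R(-S)$ is $C_1s^2$-Lipschitz.

(c) $\langle R\rangle_0=O(s^2V)$.

(d) $\partial F/\partial u=O(\kappa\ell V)$.

(e) Up to $o(V)$, $R$ comes from a translation-invariant, absolutely summable interaction that is smooth in $u$. Reversing $S_y$ changes the resulting field on $S_x$ by at most $Ce^{-c\kappa|x-y|}$.

The absence of the factor $\ell$ in (b) is what will fix the amplitude in (2.6) exactly.

Collecting the terms linear in $\mathcal M$ gives the field

$$h=u+\lambda s(2P-\tfrac12). \tag{3.12}$$

For $|u|\le|s|$ this is

$$h=u+\frac{2\lambda}{\pi}s^2\ln\frac1{|s|}+O(s^2). \tag{3.13}$$

The pressure is $\psi=\rho_cu+\varphi+\Psi(h)$, where

$$\Psi(h)=\lim_{\Lambda\to\infty}V^{-1}\ln\sum_S\exp\Big[K\sum_{\langle xy\rangle}S_xS_y+h\mathcal M+R(S)\Big]. \tag{3.14}$$

The limit exists by (e). We call (3.14) the effective model, and regard $h$ in it as a free variable, with $R$ held fixed. Then $\Psi$ is convex. By (d), the one-sided derivatives of $\psi$ and $\Psi$ are related by

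$$\rho(u\pm)=\rho_c+\Psi'(h\pm)+O(\kappa\ell). \tag{3.15}$$

## IV. Phase Boundary and Yang–Yang Anomaly

In Secs. IV A–C we take $s>0$ small and $|u|\le s$, so that $\kappa\asymp s$.

### A. Peierls estimate

Let $|h|\le2H$, so that $U=h\mathcal M+R$ is $3H$-Lipschitz. Put $L=\lceil\ell^2/s\rceil$, and take $\Lambda$ to be a multiple of $8L$.

For integer vectors $z$, let $Q_z$ be the square $|x-Lz|_\infty\le2L$. Call $z$ *good* if the annulus $L\le|x-Lz|_\infty\le2L$ contains a nearest-neighbor circuit of equal spins surrounding $Lz$. Otherwise call it *bad*. Let $\omega_z$ be the sign of the outermost such circuit, with $\omega_z=0$ if $z$ is bad. The circuits of two neighboring good sites have overlapping interiors, and neither can enclose the other. They therefore intersect, and the two signs agree.

The squares $Q_z$ with $z$ in one residue class modulo 4 tile the torus. Let $\mathcal B$ be the event that all of these $z$ are bad.

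First consider the pure Ising model in zero field. If $z$ is bad, a dual path separating unequal spins crosses its annulus. This path is dual-open in the random-cluster representation. It starts at one of at most $8L$ points and leaves a box of radius $L$ about that point, and this box lies inside $Q_z$.

Whatever the bonds outside $Q_z$, the probability of each such connection is at most its value with wired dual boundary conditions on the box. That value is the magnetization at the center of a box with plus boundary spins, at the dual temperature. The Simon–Lieb inequality and (3.3) bound it by $CLe^{-csL}$. Conditioning on the squares one at a time gives

$$\operatorname{Prob}_0(\mathcal B)\le\big(CL^2e^{-csL}\big)^{V/16L^2}. \tag{4.1}$$

In the effective model, the Cauchy–Schwarz inequality and (3.8) give

$$\operatorname{Prob}(\mathcal B)\le\operatorname{Prob}_0(\mathcal B)^{1/2}\,\frac{\langle e^{2U}\rangle_0^{1/2}}{\langle e^U\rangle_0}\le\operatorname{Prob}_0(\mathcal B)^{1/2}\,e^{CVHM(K,6H)}. \tag{4.2}$$

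By (3.2) and (3.4), $L^2HM(K,6H)=O(s^{1/8}\ell^5)$, which tends to zero. Hence

$$\operatorname{Prob}(\mathcal B)^{16L^2/V}\le\zeta\equiv e^{-c\ell^2}. \tag{4.3}$$

Now return to the spin–dimer model, with a uniform field added to produce the chosen $h$. By (3.11), its spin probabilities differ from those of the effective model by at most a factor 3.

This model is reflection positive about lattice lines through the spins. Indeed, fix the spins on the two reflection lines of the torus and the dimers crossing those lines. The two halves are then independent mirror images.

The chessboard estimate [14] therefore applies. For an event in a square that is invariant under the square's reflections, it bounds the probability of occurrence in $k$ given tiles by the $k$th power of the per-tile probability in (4.3). Any $k$ sites include at least $k/16$ from one residue class. So the probability that $k$ given sites are all bad is at most $\zeta^{k/16}$, after adjusting $c$.

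Suppose $0$ and $z$ are not joined by a path of good sites. Then some set of bad sites, connected through nearest or diagonal neighbors, contains or surrounds one of them, or else winds around the torus. There are at most $C^k$ sets of the first kind with $k$ sites. Winding sets have $k\ge\Lambda/L$ and number at most $\Lambda^2C^k$, so their contribution vanishes as $\Lambda\to\infty$. Uniformly in $z$, in either model,

$$\operatorname{Prob}(\omega_z=0\ \text{or}\ \omega_z\ne\omega_0)\le C\zeta^{1/16}. \tag{4.4}$$

This is smaller than every power of $s$.

### B. The density jump

Take a site $y$ with $|y-Lz|_\infty\le L/2$, and suppose $\omega_z=+1$. Condition on the outermost circuit and on all spins outside it.

By Holley's theorem, the interior measure dominates the Ising measure with plus boundary spins and field $-3H$. That in turn dominates the same measure in the whole of $Q_z$. In zero field the latter has $\langle S_y\rangle\ge M_0$. Switching on the field and using (3.6) and (3.5), we find that the conditional mean of $S_y$ is at least

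$$M_0-3H\sum_{y'\in Q_z}\langle S_yS_{y'}\rangle\ge M_0-Cs^{1/4}\ell^5. \tag{4.5}$$

The same bound holds for $-S_y$ when $\omega_z=-1$. Combining this with (4.4) gives

$$\frac{\langle|\mathcal M|\rangle}{V}\ge\frac1V\sum_y\langle\omega_0S_y\rangle\ge M_*\equiv M_0-Cs^{1/4}\ell^5. \tag{4.6}$$

Wherever $\Psi$ is differentiable, $\mathcal M/V$ converges in probability to $\Psi'(h)$. Thus $|\Psi'(h)|\ge M_*$ at all such points with $|h|\le2H$.

For $|h|>H$, stochastic comparison shows directly that $\Psi'$ has the sign of $h$ and modulus at least $M_0$. Since $\Psi'$ is nondecreasing, it must jump across the interval $(-M_*,M_*)$ at a single point $h_*\in[-H,H]$. Consequently

$$\Psi(h)\ge\Psi(h_*)+M_*|h-h_*|. \tag{4.7}$$

### C. Location of the phase boundary

The bound $|h_*|\le H$ is not enough, because $H$ is as large as the logarithmic term in (3.13). We improve it using (b).

Reversing all spins shows that $\Psi(-h)$ is given by (3.14) with $R(-S)$ in place of $R(S)$. Interpolate linearly between these two functions. The derivative of the pressure along the interpolation is, up to sign, the mean of $[R(S)-R(-S)]/V$. This mean vanishes in the pure zero-field model. Equations (3.7), (a) and (b) therefore give

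$$|\Psi(h)-\Psi(-h)|\le4C_1s^2M(K,|h|+H). \tag{4.8}$$

Set $h=-h_*$ in (4.7) and (4.8). Since $M(K,2H)/M_*\to1$, we obtain

$$|h_*|\le3C_1s^2. \tag{4.9}$$

Now let $h$ take its physical value (3.13), and vary $u$ over $[-s,s]$. By (3.15), both one-sided densities always satisfy $|\rho-\rho_c|\ge M_*-Cs\ell$. Moreover, $\rho-\rho_c$ has the sign of $h$ whenever $|h|>3C_1s^2$.

The density is monotone in $u$. It therefore jumps across $\rho_c$ at exactly one point $u_\sigma$, and there $h=O(s^2)$. By (3.13),

$$u_\sigma=-\frac{2\lambda}{\pi}s^2\ln\frac1s+O(s^2). \tag{4.10}$$

This proves (2.6). At $u_\sigma$, stochastic comparison also gives $|\Psi'|\le M(K,2H)\le M_0+Cs^{1/4}\ell$. Together with the lower bound and (3.2), this proves (2.5).

### D. Pressure mixing

Consider the scaling region $|u|\le C|s|^{15/8}$, for either sign of $s$. Equations (3.8), (3.4) and (c) give $\Psi(h)=f(K,0)+O(s^2)$. With (3.1) and (3.9), the singular part of the pressure is therefore

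$$\tilde p\equiv\frac{\psi-\varphi_c-f_c-f_1s-\rho_cu}{\rho_c}=\frac{2+4K_c^2}{\pi\rho_c}\,s^2\ln\frac1{|s|}+O(s^2). \tag{4.11}$$

Inserting (4.10) proves (2.7).

Comparing (4.11) with (3.13) shows that the ordering field is

$$h=u+\mathcal R_\mu\tilde p+O(s^2). \tag{4.12}$$

For $\mathcal R_\mu\ne1$ this is (1.2), up to normalization, with $j_2=\mathcal R_\mu/(\mathcal R_\mu-1)$. Thus pressure mixing is obtained here, to leading logarithmic accuracy, from a Hamiltonian that does not contain $p$.

### E. The critical isotherm and the one-phase region

At $s=0$ the spins and dimers decouple, and

$$\psi=\rho_cu+\varphi+f(K_c,u).$$

This is analytic for $u\ne0$ by the Lee–Yang theorem. The dimers contribute only $O(|u|\ln(1/|u|))$ to $\rho-\rho_c$, while $M(K_c,u)\asymp u^{1/15}$ for $u>0$ [15]. This proves (i) at $T_c$.

For $s<0$, divide the lattice into blocks of side $L=\lceil|s|^{-1}\ln^2|s|\rceil$. Let $Q$ be a square of $14\times14$ blocks. Given the exterior spins, the effective measure in $Q$ is an Ising measure reweighted by $e^R$.

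By Jensen's inequality, (3.7) and (3.6), its entropy relative to that Ising measure is at most $4H^2|Q|\chi$. This is $O(|s|^{1/4}\ln^6(1/|s|))$. By Pinsker's inequality, the two measures differ by $o(1)$ in total variation as $s\to0$, uniformly in $u$ and in the exterior spins.

Now alter the spins in one exterior block $b$. There are two cases.

1. Suppose $b$ is one of the 60 blocks touching $Q$. By monotone coupling, (3.6) and (3.3), the two Ising measures can be made to agree outside the at most three blocks of $Q$ touching $b$, except with probability $O(L^3e^{-c|s|L})$. The expected number of disagreeing blocks in the effective model is thus at most $3+o(1)$.

2. Suppose $b$ is separated from $Q$ by $j\ge1$ layers of blocks. Then the Ising measures coincide. By (e), the effective measures differ by $O(L^4e^{-c\kappa jL})$. Since $\kappa\ge2|s|$, the sum over all such $b$ is $o(1)$.

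The total influence of the exterior is at most $180+o(1)$, which is less than the 196 blocks in $Q$. This is the Dobrushin–Shlosman uniqueness condition, in a form valid for interactions of unbounded range [16]. The Gibbs state is therefore unique. By (e), the convex function $\psi$ is then differentiable in $u$, and the density is continuous. This completes the proof of the theorem.

## V. Related Models

### A. Finite couplings and general dimension

The hard dimer constraint is not essential. On $\mathbb Z^d$, replace the dimers by a second Ising layer $S'_x$, and put $N=\rho_cV+\mathcal M$ with $\rho_c=n_0+1$. Choose local energies and weights, as in Sec. II A, so that the exponent in (2.4) becomes

$$K\sum_{\langle xy\rangle}(S_xS_y+S'_xS'_y)+uN+\frac{\lambda s}{2d}\sum_{\langle xy\rangle}(S_x+S_y)(S'_xS'_y-e_c). \tag{5.1}$$

Here $K=K_c(1+s)$, with $K_c$ the critical coupling in dimension $d$. Also, $e(K)$ is the Ising nearest-neighbor correlation and $e_c=e(K_c)$.

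Let $s>0$ and let $\lambda$ be small. For any $S$, the couplings in the second layer lie between $K\pm|\lambda|s/d$. By Griffiths' inequality, summing over $S'$ leaves each $S_x$ in a field between the two values

$$u+\lambda s\,[\,e(K\pm|\lambda|s/d)-e_c\,]. \tag{5.2}$$

By Holley's theorem, the density rises from at most $\rho_c-M_0$ to at least $\rho_c+M_0$ between the values of $u$ at which these two expressions vanish.

For $d=2$, Secs. IV A and B apply unchanged, since they use only reflection positivity and a Lipschitz bound of order $s^2\ln(1/s)$. There is thus a density jump. Onsager's result $e-e_c=(4K_c/\pi)s\ln(1/s)+O(s)$ places it at

$$\frac{\mu_\sigma}{k_BT_c}=-\frac{4K_c\lambda}{\pi}\,t^2\ln\frac1{|t|}\,[1+O(\lambda)]. \tag{5.3}$$

For $d=3$, assume the usual law $e-e_c\approx As^{1-\alpha}$. The rise in density is then confined to $u=-\lambda As^{2-\alpha}[1+O(\lambda)]$, so a condensation line there must be anomalous. We have not proved that the rise contains a jump in three dimensions.

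Unlike the dimer model, (5.1) has a second layer that is critical along the entire isotherm $T=T_c$.

### B. A singular diameter without an anomaly

Take two uncoupled Ising layers on $\mathbb Z^d$, with $d\ge2$. Let a site hold one particle when both its spins are up, so that $n_x=\frac14(1+S_x)(1+S'_x)$.

At $\mu=0$ the layers are independent. The one-sided derivatives of the pressure are the extreme values of $\langle n_x\rangle$ over translation-invariant Gibbs states. Since $n_x$ increases with each spin, these values are attained with both layers in the plus state or both in the minus state. For every $T<T_c$, therefore,

$$\mu_\sigma=0,\qquad\rho^\pm=\tfrac14(1\pm M_0)^2. \tag{5.4}$$

With $M_0\propto|t|^\beta$, this gives $A_{2\beta}=B^2/4$ but $\mathcal R_\mu=0$, contrary to (1.3). The two states with oppositely magnetized layers also coexist on this line, at an intermediate density.

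The mechanism recalls Buckingham's observation [17] that a nonlinear function of the order parameter has a $|t|^{2\beta}$ diameter. Here the nonlinear quantity is the particle density itself.

## VI. Summary

The nearest-neighbor fluid (2.1)–(2.4) has a condensation line ending at a critical point with planar Ising exponents $\beta$ and $\delta$. Its coexistence curve is given by (2.5) and its phase boundaries by (2.6) and (2.7). Its Yang–Yang ratio is (2.9), and pressure mixing appears in (4.12).

The anomaly, which is postulated in Ref. [3] and realized through fluctuating volumes in Ref. [8], thus occurs in an ordinary grand canonical ensemble with short-range forces. Equation (5.3) gives an example with finite couplings. Equation (5.4) shows that a $|t|^{2\beta}$ diameter need not imply an anomaly.

The result has the following limits.

- The model is tuned. Its two subsystems become critical together, and their effective coupling vanishes at that point. The theorem does not show that the anomaly is generic, or that it occurs for pair potentials.
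- The divergence is proved for locally averaged second derivatives, not pointwise.
- The error in (2.5) is slightly too large to resolve a $|t|^{2\beta}$ term in the main model. Additional, asymptotically smaller density jumps below $T_c$ are not excluded.
- The three-dimensional statement is conditional.

## Appendix: Dimer Estimates

Let $A(S)=A_1+iA_2$, where $A_1$ and $A_2$ are the symmetric matrices of horizontal and vertical edge weights. These weights are $e^{s\eta_e}$ and $e^{u\eta_e}$, respectively, with an extra factor $e^{\lambda sS_x}$ on the inner horizontal edges of cell $x$. We allow $S_x\in[-1,1]$.

For each of the four periodic or antiperiodic boundary conditions $\nu$, put $F_\nu=\frac12\ln|\det A|$. By Kasteleyn's theorem [18], each $e^{F_\nu}$ is the modulus of a signed sum of the weights of all coverings, and

$$\max_\nu e^{F_\nu}\le Z\le\tfrac12\sum_\nu e^{F_\nu}. \tag{A1}$$

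**The unperturbed matrix.** At $S=0$, $A_1$ and $A_2$ commute, so

$$G\equiv A(0)^{-1}=(A_1-iA_2)(A_1^2+A_2^2)^{-1}. \tag{A2}$$

Consider the four sublattices of bonding sites that occupy the same position in their cells. On each, $A_1^2+A_2^2$ becomes $\kappa^2-\nabla^2$ after the sign change $(-1)^{x_1+x_2}$. Hence $F_\nu(0)=V\varphi+o(1)$, since Riemann sums of the analytic periodic integrand in (3.9) converge exponentially.

Let $g(x)$ be the Green function of $\kappa^2-\nabla^2$. Then $g(0)=g$, and $(\kappa^2+4)g-4g(\hat x)=1$ for a unit vector $\hat x$. On an inner horizontal edge $e$ of the infinite lattice, (A2) gives

$$e^sG_e=e^{2s}g-g(\hat x)=P. \tag{A3}$$

By (A2), every entry of $G$ is bounded by $C(|\nabla g(x)|+\kappa g(x))$, where $x$ is the separation of the cells. The standard bounds on the massive lattice Green function therefore bound it by

$$\Gamma(x)=\frac{Ce^{-c\kappa|x|}}{1+|x|}. \tag{A4}$$

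Direct summation gives $\|\Gamma\|_1\le C/\kappa$, $\|\Gamma\|_2^2\le C\ell$ and $\|\Gamma\|_{3/2}^3\le C/\kappa$. Young's convolution inequality then yields

$$\sup\Gamma^{*2}\le C\ell,\qquad\sup\Gamma^{*k}\le\|\Gamma\|_{3/2}^3\|\Gamma\|_1^{k-3}\le C^k\kappa^{2-k}\quad(k\ge3). \tag{A5}$$

The same bounds hold on large tori by the method of images. They also hold if $\Gamma$ is multiplied by $e^{c\kappa|x|/2}$.

**The expansion.** The matrix $J(S)=A(S)-A(0)$ is supported on inner horizontal edges and has entries $O(|\lambda s|)$. Since $\kappa\ge2|s|$, (A5) shows that, for $|\lambda|\le\lambda_0$, the series

$$F_\nu(S)-F_\nu(0)=\sum_{k\ge1}\frac{(-1)^{k+1}}{2k}\operatorname{Re}\operatorname{tr}(GJ)^k \tag{A6}$$

converges geometrically. The same is true of the series for $A(S)^{-1}$, whose entries satisfy

$$A(S)^{-1}=G-GJG+O(|s|),\qquad GJG=O(|s|\ell). \tag{A7}$$

Each trace in (A6) is a sum over closed chains of cells. Only chains that wind around the torus depend on $\nu$, and their total contribution is $O(Ve^{-c\kappa\Lambda})$. Thus the $F_\nu$ differ by $o(1)$, uniformly in $S$. With $F$ equal to any one of them, (A1) gives (3.11).

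The nonwinding chains define the interaction in (e). A chain through both $x$ and $y$ has length at least $|x-y|$, so the weighted form of (A5) gives the stated decay. The same estimates permit termwise differentiation in $u$.

**Properties (a) and (b).** Differentiating the determinant and using (A7) gives

$$\frac{\partial F}{\partial S_x}=\lambda s\sum_e e^{s+\lambda sS_x}\operatorname{Re}\,[G-GJG]_e+O(s^2), \tag{A8}$$

where $e$ runs over the two inner horizontal edges of cell $x$. By (A3) this equals $2\lambda sP+O(s^2\ell)$, which proves (a).

Now add (A8) evaluated at $S$ and at $-S$. We have $J(S)+J(-S)=O(s^2)$ and $\cosh(\lambda sS_x)=1+O(s^2)$. The terms of order $s^2\ell$ therefore cancel, leaving $4\lambda sP+O(s^2)$. This proves (b).

**Property (c).** The $k=1$ term of (A6) is $2\lambda sP\mathcal M+O(s^2V)$. By (A5), the terms with $k\ge3$ sum to $O(s^2V)$. The zero-field mean of the $k=2$ term is bounded by

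$$Cs^2V\Big[1+\sum_x\Gamma(x)^2\langle S_0S_x\rangle\Big].$$

Summing over dyadic shells and using (3.5), we find

$$\sum_x\Gamma(x)^2\langle S_0S_x\rangle\le C\sum_{r=1,2,4,\dots}e^{-c\kappa r}(|s|+1/r)^{1/4}\le C(1+|s|^{1/4}\ell)\le C. \tag{A9}$$

This proves (c).

**Property (d).** The derivative $\partial F/\partial u$ is a sum of entries of $A(S)^{-1}$ on vertical edges, with bounded coefficients. By (A7) it equals $V[\partial\varphi/\partial u+O(|s|\ell)]$. Since $\partial\varphi/\partial u=g\,\partial\kappa^2/\partial u=O(\kappa\ell)$, this proves (d).
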